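# Two new connected components of the moduli space of surfaces with $p_g=0$ and $K^2=7$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inoue's surfaces have been the only known minimal surfaces of general type with $p_g=0$, $K^2=7$ and non-birational bicanonical map. We construct two further families by explicit equations. We compute their fundamental groups and show that their general members have smooth two-dimensional deformation spaces. We also prove that, for $p_g=0$ and $K^2=7$, the fundamental group determines the degree of the bicanonical map. It follows that the two families lie in two new connected components of the moduli space.

## 1. Introduction

We work over $\mathbb C$. Let $\mathcal M$ be the moduli space of minimal surfaces of general type with $p_g=0$ and $K^2=7$.

### Previous results

Few such surfaces are known. The list in [CSZ] consists of:

- Inoue's four-dimensional family [In], which is a connected component of $\mathcal M$ [BC];
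- Chen's three-dimensional family [Ch1];
- the two-dimensional family of Chen and Shin [CS2], which includes an example of Rito;
- the double planes of Calabri and Stagnaro [CaS].

Much of the work on automorphisms of these surfaces, including [Ch2], was motivated by the search for new examples.

Mendes Lopes and Pardini [MP1, MP2] proved that the bicanonical map of a surface $S$ in $\mathcal M$ has degree at most two. If the degree is two, $S$ has a hyperelliptic genus 3 fibration over $\mathbb P^1$ with five double fibres and exactly one fibre with reducible support. The bicanonical involution is then the hyperelliptic involution.

The analogous surfaces with $K^2=8$ were classified by Pardini [Pa]. For $K^2=7$ only Inoue's examples were known. In particular, there was no example whose reducible fibre is not double [MP2, Remark 3.4(i)].

Chen, Shin and Zhang [CSZ, Theorem 1.2] reduced the fixed curve of the bicanonical involution to three possibilities. The first characterizes Inoue surfaces [CS1]. The second was recently excluded [CCSZ]. The third, case (7)(c) of [CSZ], is an irreducible curve of genus 4. So the question whether Inoue surfaces are the only examples comes down to this case. We show that it occurs, with at least two different fundamental groups.

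### New results

Write $\mathbb Z_n=\mathbb Z/n\mathbb Z$, and let
$$\Delta=\langle \gamma_1,\dots,\gamma_5\mid \gamma_1^2=\dots=\gamma_5^2=\gamma_1\cdots\gamma_5=1\rangle .$$
Let $\epsilon:\Delta\to\mathbb Z_2$ be nontrivial on $\gamma_1,\dots,\gamma_4$ and trivial on $\gamma_5$. Put
$$\Pi_5=\Delta\times\mathbb Z_5,\qquad \Pi_4=\{(\gamma,j)\in\Delta\times\mathbb Z_8:\ \epsilon(\gamma)=j \bmod 2\}.$$

**Theorem A.** *For $n=5$ and $n=4$, equations (3.1) and (4.1) respectively define a one-parameter family of smooth projective surfaces $S$ with $p_g=q=0$, $K_S^2=7$ and $K_S$ ample. They have the following properties.*

1. *The bicanonical map has degree two. The fixed curve of the bicanonical involution is irreducible, of genus 4 and self-intersection $-1$.*
2. *$\pi_1(S)\cong\Pi_n$ and $H_1(S,\mathbb Z)\cong\mathbb Z_2^3\times\mathbb Z_{2n}$.*
3. *The Kuranishi space of a general member is smooth of dimension two.*
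4. *The reducible fibre of the genus 3 fibration is reduced for $n=5$ and double for $n=4$. One member with $n=5$ has an automorphism of order 10.*

For comparison, the automorphism group of an Inoue surface is $\mathbb Z_2^2$ or $\mathbb Z_2\times\mathbb Z_4$ [Ch2].

**Theorem B.** *A surface $S$ in $\mathcal M$ has non-birational bicanonical map if and only if there is a surjection $\pi_1(S)\to\Delta$ with finitely generated kernel.*

**Corollary C.** *The surfaces with non-birational bicanonical map form a union of connected components of $\mathcal M$, and there are at least three such components. The surfaces of Theorem A are not homotopy equivalent to an Inoue surface, or to any surface in $\mathcal M$ with birational bicanonical map.*

*Proof.* The fundamental group is constant on each connected component of $\mathcal M$. The groups $\Pi_4$ and $\Pi_5$ have different abelianizations. Neither contains $\mathbb Z^2$, since $\Delta$ is a cocompact Fuchsian group. The fundamental group of an Inoue surface contains $\mathbb Z^4$ [BC]. Now apply Theorem B. ∎

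Thus the new surfaces are topologically distinct from all the examples listed above. We do not claim that these three components exhaust the non-birational locus, or that the two new connected components are irreducible.

### Conventions and standard facts

A parameter is *general* if it avoids a finite set. Numerical equivalence is written $\equiv$. We use the standard theory of double covers and fibrations [BHPV]. In particular, for a relatively minimal fibration of genus at least two, the relative canonical bundle is nef (Arakelov) and its direct image is semipositive (Fujita).

Let $\sigma$ be an involution of a minimal surface of general type with $p_g=q=0$. Suppose that it has $k$ isolated fixed points and fixed curve $R$, and let $\Theta$ be the tangent sheaf. The holomorphic Lefschetz formula [AS] gives
$$k=KR+4,\qquad \operatorname{tr}(\sigma\mid H^0(2K))=\frac{k+3KR}{4}=k-3,\tag{1.1}$$
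$$\sum_i(-1)^i\operatorname{tr}(\sigma\mid H^i(\Theta))=-\frac{k+KR+2R^2}{2}.\tag{1.2}$$
If $K^2=7$, then $h^0(2K)=8$. Hence $k$ is odd and $k\le 11$. If $k=11$, the bicanonical map factors through $\sigma$.

## 2. A criterion

Consider a hyperelliptic curve of genus 3 over $\mathbb C(\mathbb P^1)$, a set $\Lambda\subset\mathbb P^1$ of five points, and a point $o\in\mathbb P^1$, which may lie in $\Lambda$. At $P\in\mathbb P^1$, let $u$ be a local coordinate if $P\notin\Lambda$, and a square root of a local coordinate if $P\in\Lambda$.

Suppose that over each $u$-disc the curve has a model $y^2=Q_P(x,u)$. Here $Q_P$ is a binary octic with holomorphic coefficients, not identically zero at $u=0$. Its roots are counted on $\mathbb P^1$. Assume the following.

**(a)** For $P\notin\Lambda\cup\{o\}$, the curve $Q_P=0$ is smooth, and the vanishing orders of the discriminants at all these points add up to 2. For $P\in\Lambda\setminus\{o\}$, the octic $Q_P(x,0)$ has distinct roots.

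**(b)** The octic $Q_o(x,0)$ has one triple root if $o\notin\Lambda$, and two if $o\in\Lambda$. Its other roots are simple. At each triple root, taken as $x=0$, give $u,x$ the weights $1,2$. Then the lowest weight part of $Q_o$ is a cubic form in $(x,u^2)$ with three distinct factors.

**(c)** For $P\in\Lambda$, the deck transformation over $u\mapsto-u$ extends to an automorphism of the model without fixed points.

The singularities in (b) are the classical $[3,3]$-points.

**Proposition 2.1.** *Let $f:S\to\mathbb P^1$ be the relatively minimal model, $\sigma$ its hyperelliptic involution, and $R$ the fixed curve of $\sigma$. Then $K_S$ is ample, $R$ has no vertical component, and*
$$\chi(\mathcal O_S)=1,\qquad K_S^2=7,\qquad K_SR=7,\qquad R^2=-1.$$
*The multiple fibres are five double fibres, lying over $\Lambda$. The only fibre with reducible support lies over $o$. It has two components, one of which is an elliptic curve $A$ with $A^2=-1$.*

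*Proof.* Let $B\to\mathbb P^1$ be the Galois cover with group $\Gamma=\Delta^{\rm ab}=\mathbb Z_2^4$ branched over $\Lambda$. It has genus 5. Over $B$, the local models glue to a double cover $S_0$ of a $\mathbb P^1$-bundle. By (c), $\Gamma$ acts freely on $S_0$.

Let $\kappa$ be the relative canonical class of the bundle and $\phi$ the class of a fibre, so that $\kappa^2=0$ and $\kappa\phi=-2$. Write the branch curve as $\mathcal R\equiv-4\kappa+\nu\phi$. Its discriminant has degree $\mathcal R(\mathcal R+\kappa)=14\nu$. There are 16 points of type (b), each contributing 12. The points in (a) contribute $16\cdot2$. Hence $\nu=16$.

Let $R_0\subset S_0$ be the ramification curve. Numerically, $K_{S_0}$ and $R_0$ are the pullbacks of $-\kappa+16\phi$ and $-2\kappa+8\phi$. The double cover formulas give
$$K_{S_0}^2=128,\qquad \chi(\mathcal O_{S_0})=32,\qquad K_{S_0}R_0=160,\qquad R_0^2=128.$$

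The singularities of $S_0$ are 16 simple elliptic points of degree one. Each is resolved by the weighted blow-up with weights $(1,2,3)$ in $(u,x,y)$. The exceptional curve is elliptic, with square $-1$ and discrepancy $-1$. The functions $u$ and $y$ vanish on it to orders 1 and 3. Each resolution lowers $\chi$ by one. On the resolution $\tilde S$ we therefore have
$$K_{\tilde S}^2=112,\qquad\chi(\mathcal O_{\tilde S})=16,\qquad K_{\tilde S}\tilde R=112,\qquad \tilde R^2=-16.$$

If $o\notin\Lambda$, a fibre above $o$ is the union of an elliptic curve and a genus 2 curve. If $o\in\Lambda$, it is a chain of three elliptic curves, whose ends are exchanged by the stabilizer. By (a), all other fibres are irreducible of positive geometric genus. So $\tilde S$ contains no rational curve. As $K_{\tilde S}^2>0$, its canonical class is ample.

Now $S=\tilde S/\Gamma$. On each fibre component of $\tilde S$, the hyperelliptic involution is nontrivial and has a fixed point, so it agrees there with no element of $\Gamma$. Thus $R=\tilde R/\Gamma$. Dividing by 16 gives the invariants. ∎

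Let $F$ be a general fibre and $2G$ a double fibre, so that $G^2=0$ and $K_SG=2$. There is the standard exact sequence
$$1\to N\to\pi_1(S)\to\Delta\to1,\tag{2.1}$$
where $N$ is the image of $\pi_1(F)$ [Ca].

**Lemma 2.2.** *Let $e$ be a $\mathbb C(\mathbb P^1)$-rational torsion point of the Jacobian of the generic fibre. Then $e$ is the restriction of a numerically trivial line bundle on $S$. If $q(S)=0$, the character of $\pi_1(F)$ defined by $e$ therefore extends to $\pi_1(S)$.*

*Proof.* By Tsen's theorem, $e$ is represented by a divisor $E$ on $S$. Adding a multiple of $A$, we may assume that $EA=0$. Then $E$ is orthogonal to all fibre components, and a multiple of $E$ is linearly equivalent to a vertical divisor. By Zariski's lemma, $E\equiv\lambda G$ with $\lambda\in\mathbb Q$. Since $E^2=0$, the integer $K_SE=2\lambda$ is even. So $\lambda\in\mathbb Z$, and $E-\lambda G$ is the required class. If $q=0$, this class is torsion. ∎

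## 3. The family with $n=5$

Let $a\in\mathbb C$ be general or zero. Put
$$r=at-\tfrac43,\qquad \varphi=x^2-1,\qquad \ell=r(x^3-3x)-s,\qquad g=x\varphi^2+\ell,$$
and consider
$$\boxed{\,s^2=4r^2+t^5,\qquad y^2=g^2-\varphi^5.\,}\tag{3.1}$$
The right side of the second equation is the octic
$$Q=\varphi^4+2x\varphi^2\ell+\ell^2=(1+2r)x^8+0\cdot x^7+(r^2-10r-4)x^6+\cdots .$$
The quotient by $\iota:(s,x,y)\mapsto(-s,-x,-y)$ is a curve over $\mathbb C(t)$. Let $\Lambda$ be the set of roots of $4r^2+t^5$, and let $o$ be the point $t=0$. We verify (a)–(c).

**Finite $t\ne0$.** We use the model (3.1). Since $g(\pm1)=\mp2r-s\neq0$, the points $x=\pm1$ are not roots of $Q$.

Near a finite root, choose $\rho=\sqrt\varphi$ so that $Q=0$ is given by $g-\rho^5=0$. Put $z=x-\rho$. Then $x=(z+z^{-1})/2$, $\rho=(z^{-1}-z)/2$ and $z^2\ne0,1$. We have
$$\partial_x(g-\rho^5)=\tfrac12\varphi\,(5z^2+3+6r).$$
A multiple root is therefore exactly double. It occurs precisely when
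$$r=-\frac{3+5z^2}{6},\qquad s=z\rho^4+r(x^3-3x)=\frac{5+45z^2+15z^4-z^6}{24z}.\tag{3.2}$$
For $a=0$ this would force $z^2=1$, so there is no finite multiple root.

For $a\neq0$, the base curve is the plane curve $a^5(s^2-4r^2)=(r+\frac43)^5$. Along (3.2),
$$s^2-4r^2=\frac{(z^2-1)^5(z^2-25)}{576z^2},\qquad r+\tfrac43=\tfrac56(1-z^2).$$
So the intersections of the two curves with $t\ne0$ are given by
$$27a^5(25-z^2)=6250z^2.\tag{3.3}$$
For general $a$ there are two simple solutions $\pm z$. They give one value of $t$, which lies outside $\Lambda$. The tangent to (3.2) is the kernel of the differential of $g-\rho^5$ in the variables $(r,s)$. The base curve is transverse to it, so $\partial_t(g-\rho^5)\ne0$. Thus the branch curve is smooth and the discriminant has a simple zero.

The point $x=\infty$ is a root only when $r=-\frac12$. It is then a double root. For $a\ne0$ the leading coefficient $1+2r$ has a simple zero, so we get a second simple zero of the discriminant. For general $a$ this also lies outside $\Lambda$.

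Over a point of $\Lambda$ we take $u=s$. The central octic is even and has distinct roots, so it vanishes at neither $0$ nor $\infty$. Hence $\iota$ acts freely, which is (c).

**The point $t=\infty$.** Put $T=1/t=\tau^2$, $X=\tau x$ and $Y=\tau^5y$, choosing $\tau$ so that $\tau^5s\to1$. Then $X$ and $Y$ are $\iota$-invariant, and $\tau^5s$ is holomorphic in $T$. We obtain a model over the $T$-disc with central fibre
$$Y^2=(X^5+aX^3-1)^2-X^{10}=(aX^3-1)(2X^5+aX^3-1).\tag{3.4}$$
This curve is smooth for general $a$, and has at most nodes for every $a\neq0$.

For $a=0$ the octic has five simple roots and a triple root at $\infty$. The coefficient of $X^8$ in the model is then $-\frac53T$. So the branch curve is smooth and the discriminant has order 2. This proves (a), both for general $a$ and for $a=0$.

**The point $t=0$.** Choose the branch with $s(0)=\frac83$, so that $s=-2r+\frac3{16}t^5+O(t^6)$. With $v=x-1$,
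$$g=v^2\left(\tfrac{20}3v+5v^2+v^3+at(3+v)\right)-\tfrac3{16}t^5+O(t^6),$$
$$Q|_{t=0}=-\tfrac1{81}v^5\left(5(3v+8)^3+32\right).$$
Set $v=t^2/X$ and $Q_o=X^8t^{-10}Q$. This is an octic in $X$ with holomorphic coefficients, and
$$Q_o(X,0)=X^3\left(X\left(3a-\tfrac3{16}X^2\right)^2-32\right).$$
It has one triple root and five simple roots for $a=0$, and hence for general $a$.

A monomial $v^it^j$ of $Q$ becomes $X^{8-i}t^{2i+j-10}$, of weight $6+j$. So the lowest weight part of $Q_o$ is
$$-\tfrac1{81}\left(5(3t^2+8X)^3+32X^3\right),$$
which has distinct factors. This proves (b). The elliptic curve $A$ is the normalization of the fibre $t=0$ of (3.1).

Proposition 2.1 now applies, and the reducible fibre is reduced. For $a=0$, the automorphism $t\mapsto e^{2\pi i/5}t$ together with $\sigma$ generates a cyclic group of order 10.

## 4. The family with $n=4$

Let $b\in\mathbb C$ be general. Put
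$$T=\tau^2,\qquad w=\alpha^2+\beta^2,\qquad g=x^2+x^{-2}-4(\alpha x+\beta x^{-1})+3w,$$
and consider
$$\boxed{\,\alpha\beta=1+\tau^4,\qquad \alpha^2-\beta^2=2b\tau^3,\qquad y^2=g^2-36T^4.\,}\tag{4.1}$$
Let $C$ be the affine curve defined by the first two equations. The involutions
$$\iota:(\alpha,\beta,\tau,x,y)\mapsto(\beta,\alpha,-\tau,1/x,y),$$
$$\iota':(\alpha,\beta,\tau,x,y)\mapsto(i\beta,-i\alpha,\tau,i/x,-y)$$
preserve (4.1) and generate a dihedral group $D$ of order 8. The functions $g$ and $w$ are invariant under $\iota$ and change sign under $\iota'$.

The ring $\mathbb C[C]$ is free over $\mathbb C[\tau]$ with basis $1,\alpha,\beta,w$, and $C/D$ is the $T$-line. The map from $C$ to the $\tau$-line is étale where $w\ne0$. Moreover,
$$w^2=4\left((1+T^2)^2+b^2T^3\right),\tag{4.2}$$
and this quartic has four simple nonzero roots. Above them, $w$ is a local coordinate on $C$ and the stabilizers are conjugate to $\langle\iota'\rangle$. Above $T=0$, the stabilizers are conjugate to $\langle\iota\rangle$. Thus $C$ is smooth. It is irreducible, because any conjugate of $\iota$ and any conjugate of $\iota'$ together generate $D$.

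The quotient of (4.1) by $D$ is a curve over $\mathbb C(T)$. Let $o$ be the point $T=\infty$, and let $\Lambda$ consist of $o$ and the four roots of (4.2).

Put $p=\alpha+\beta$, $m=\alpha-\beta$ and $g_\pm=g\pm6T^2$. The octic is $x^4g_+g_-$. The constant terms of $g_+$ and $g_-$, as Laurent polynomials in $x$, are $3p^2-6$ and $3m^2+6$.

**Finite $T\ne0$.** The quartics $x^2g_+$ and $x^2g_-$ have no common root. With $\nu=(p^2-2)/2$,
$$x^2g_+=x^4-4\alpha x^3+6\nu x^2-4\beta x+1 .$$
Its classical invariants are
$$I=1-4\alpha\beta+3\nu^2,\qquad J=\nu+2\alpha\beta\nu-w-\nu^3.$$
Using (4.1), its discriminant is a constant multiple of
$$I^3-27J^2=144\,T^6\,(p^2+b^2T-\lambda),\qquad \lambda=\frac{27b^4+64}{144}.\tag{4.3}$$

The involution $\iota'$ sends $g_+$ to $-g_-$ and $p^2$ to $-m^2$. The numbers $p^2$ and $-m^2$ have sum $4+4T^2$ and product $-4b^2T^3$. So the discriminant of the octic is a unit times
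$$(\lambda-b^2T)(\lambda-4-b^2T)-4\lambda T^2.\tag{4.4}$$
For every $b$, this is a nonzero polynomial in $T$. For $b=0$ its roots are $\pm\sqrt{-8/9}$. Hence, for general $b$, it has two simple nonzero roots, both outside $\Lambda$.

At a finite point of $\Lambda$, the involution $\iota'$ acts on the smooth central fibre by $(x,y)\mapsto(i/x,-y)$. A fixed point would give a root of $g_+g_-$ with $x^2=i$. Such a root would be multiple, since $g_+g_-$ is invariant under $x\mapsto i/x$. So the action is free.

**The point $T=0$.** Work near $(\alpha,\beta,\tau)=(1,1,0)$, where
$$p=2+T^2+O(T^3),\qquad m=b\tau^3(1+O(T^2)),\qquad w=2+2T^2+O(T^3).$$
Put $x=(2+\tau X)/(2-\tau X)$, so that $X$ is $\iota$-invariant. Then
$$c:=x+x^{-1}=2+\frac{4TX^2}{4-TX^2},\qquad d:=x-x^{-1}=\frac{8\tau X}{4-TX^2},$$
and
$$g=(c-2)^2-2(p-2)c-2md+3w-6=T^2(X^4-4bX+2)+O(T^3).$$
With $Y=(1-TX^2/4)^2\,y/T^2$, we obtain a model over the $T$-disc with central fibre
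$$Y^2=(X^4-4bX+2)^2-36.\tag{4.5}$$
This curve is smooth for general $b$, and has at most nodes for every $b$. This proves (a).

**The point $T=\infty$.** Put $u=1/\tau$, $\alpha'=u^2\alpha$ and $\beta'=u^2\beta$. Then $\alpha'\beta'=1+u^4$ and $\alpha'^2-\beta'^2=2bu$. Work near $(\alpha',\beta',u)=(1,1,0)$, whose stabilizer is $\langle\iota\rangle$. There $u^2p\to2$ and $um\to b$.

Take $Y=u^3x^2y$ and $Q_o=(u^4x^2g_+)(u^2x^2g_-)$. Then
$$Q_o(x,0)=-12x^3(4x^2-3b^2x+4).$$
The triple roots are $0$ and $\infty$, and $\iota$ exchanges them. At $x=0$ the lowest weight part is
$$(u^4-4u^2x+12x^2)(u^2-4x),$$
which has distinct factors. This is (b).

Finally, $\iota$ acts by $(u,x,Y)\mapsto(-u,1/x,-Y/x^4)$. It has no fixed point if $3b^2\ne\pm8$, which completes (c). Proposition 2.1 applies, and the reducible fibre is double.

### Dependence on the parameter

In both constructions, the local models depend holomorphically on the parameter and the weighted blow-ups can be made simultaneously. The surfaces therefore form a smooth family over a cofinite set $U\subset\mathbb C$. For $n=5$ we have $0\in U$.

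## 5. Fundamental groups and the bicanonical map

We bound the group $N$ of (2.1) by following the fibre over $T=0$ as the parameter varies. In this section the parameter is called $a$ in both families.

Let $\mathcal F\to\mathbb A^1$ be the family of projective curves (3.4) or (4.5), taken over *all* values of $a$.

**Lemma 5.1.** *The group $\pi_1(\mathcal F)$ is cyclic of order dividing $n$.*

*Proof.* Let $h$ be the polynomial of degree $n$ that is squared in (3.4) or (4.5), and put $\zeta=h+Y$. The open subset $X\ne0,\infty$ of $\mathcal F$ is the torus $(\mathbb C^*)^2$ with coordinates $(X,\zeta)$. Indeed, these coordinates determine $h-Y$, then $h$, and then the parameter.

The surface $\mathcal F$ is normal, so the fundamental group $\mathbb Z^2$ of this torus surjects onto $\pi_1(\mathcal F)$. Along one component of $X=0$, the orders of $(X,\zeta)$ are $(1,0)$. Along one component of $X=\infty$, they are $(-1,-n)$. Small loops around these two divisors have those classes in $\mathbb Z^2$, and they are contractible in $\mathcal F$. ∎

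**Lemma 5.2.** *The group $N$ is a quotient of $\pi_1(\mathcal F)$.*

*Proof.* Fix a general $a_*\in U$. Join it to the singular values of $\mathcal F\to\mathbb A^1$ by arcs that meet only at $a_*$ and have interiors in $U$. By van Kampen's theorem, $\pi_1(\mathcal F)$ is obtained from $\pi_1(\mathcal F_{a_*})$ by killing the loops in the Milnor fibres of the singular points, transported along these arcs.

We must show that these loops are contractible in $S_{a_*}$. The pairs $(S_a,\mathcal F_a)$ form a topologically trivial family along each arc, away from its singular end $a_0$. So it suffices to contract the loops in $S_a$ for $a$ near $a_0$.

If $n=5$ and $a_0=0$, then $a_0\in U$. The Milnor fibre then lies in a small ball in the smooth surface $S_a$, and we are done.

In every other case the singular point is a node. Our model near $T=0$ is defined for all parameter values. Near the node it has the form $v_1v_2=\delta(T,a)$, with $\delta(0,a_0)=0$. The function $\delta(T,a_0)$ is not identically zero, because the computations leading to (3.3) and (4.4) show that the generic fibre is smooth for every parameter value. Hence, for $a$ near $a_0$, the function $\delta(\cdot,a)$ has a zero near $T=0$. Moving the vanishing cycle to that value of $T$ contracts it inside $S_a$. ∎

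Thus $N$ is cyclic of order dividing $n$. By (2.1), $H_1(S,\mathbb Z)$ is finite. So $q(S)=0$, and $p_g(S)=0$ because $\chi(\mathcal O_S)=1$.

By Proposition 2.1 and (1.1), $\sigma$ has 11 isolated fixed points. The bicanonical map therefore factors through $\sigma$, and it has degree two by [MP1].

**Lemma 5.3.** *The Jacobian of the generic fibre has a rational point $e$ of order $n$.*

*Proof.* Define divisors of degree two by
$$\Phi_\pm=\{x^2=1,\ y=\pm g\}\quad(n=5),\qquad \Phi_\pm=\{x\in\{0,\infty\},\ y/g=\pm1\}\quad(n=4).$$
They are invariant under $\iota$ and $D$ respectively, so they descend to the generic fibre of $f$.

Let $H$ be the hyperelliptic class and put $e=\Phi_+-H$. Since $\Phi_++\Phi_-\sim2H$, we have $2e=\Phi_+-\Phi_-$. The two points of $\Phi_+$ are not hyperelliptic conjugates, so $\Phi_+$ does not move. Hence $2e\ne0$.

On the geometric generic fibre, the divisor of $g-y$ is $5\Phi_+-5(x)_\infty$ for $n=5$, and $2\Phi_+-2\Phi_-$ for $n=4$. So $ne=0$. ∎

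We also write $\Phi_\pm$ for the closures of these divisors in $S$. By Lemma 2.2, $\pi_1(S)$ has a character $\psi$ whose restriction to $N$ has order $n$. Therefore $N\cong\mathbb Z_n$, and $\psi$ is injective on $N$.

**The group for $n=5$.** Replace $\psi$ by its 5-primary part. Then $\psi^5$ factors through $\Delta^{\rm ab}=\mathbb Z_2^4$, so it is trivial. The projection to $\Delta$ and the character $\psi$ give $\pi_1(S)\cong\Delta\times\mathbb Z_5$.

**The group for $n=4$.** Put $\mu=(g-y)/(6T^2)$. It transforms under $D$ as $w$ does, so $\mu^2\in\mathbb C(S)$. The local models of §4 show that
$$\mu+\mu^{-1}=g/(3T^2)$$
has no pole along any fibre component. Hence $\operatorname{div}(\mu^2)=4(\Phi_+-\Phi_-)$.

Let $\psi_1$ be the character of the torsion class $\Phi_+-\Phi_-$. Then $\psi_1^2$ defines the double cover with function field $\mathbb C(S)(\mu)=\mathbb C(S)(w)$. By (4.2), $\psi_1^2=(-1)^\epsilon$, where $\gamma_5$ corresponds to $o$.

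The character $\psi^2\psi_1^{-1}$ is trivial on $N$, so it has order at most two. Thus $\psi^4=(-1)^\epsilon$. The projection to $\Delta$ and the character $\psi$ now give $\pi_1(S)\cong\Pi_4$.

In both cases, abelianizing gives $H_1(S,\mathbb Z)\cong\mathbb Z_2^3\times\mathbb Z_{2n}$.

**Irreducibility of $R$.** The nonzero 2-torsion points of a hyperelliptic Jacobian correspond to the partitions of the Weierstrass points into two nonempty sets of even size. By Lemma 2.2, distinct Galois-invariant partitions give distinct characters of $N$ of order two.

Every component of $R$ has even degree over $\mathbb P^1$, since $F\equiv2G$. If $R$ were reducible, there would therefore be such a partition in which each part is Galois-invariant.

For $n=5$ there is no invariant partition. For $n=4$ there is only one, and it must be $\{g_+=0\}\cup\{g_-=0\}$. Its two parts are exchanged by $\iota'$. So $R$ is irreducible in both cases, and adjunction gives genus 4.

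This proves parts 1, 2 and 4 of Theorem A.

## 6. Deformations

Superscripts $\pm$ denote eigenspaces of $\sigma$. We shall prove that, for a general member of either family,
$$H^1(\Theta_S)^-=0,\qquad H^2(\Theta_S)^+=0.\tag{6.1}$$

This implies part 3 of Theorem A. Indeed, $\chi(\Theta_S)=2K_S^2-10\chi(\mathcal O_S)=4$, and the alternating trace (1.2) is $-8$. So the invariant part has Euler characteristic $-2$. As $H^0(\Theta_S)=0$, it follows from (6.1) that $H^1(\Theta_S)$ is invariant and has dimension two. The equivariant Kuranishi obstruction map then takes values in $H^2(\Theta_S)^+=0$.

Let $L$ be the line bundle on $S$ that descends from the pullback of $K_B$ to $\tilde S$. Then $L\equiv G$. The bundle $\omega=K_S-L$ is nef, and $\omega^2=3$. The relative cotangent sequence of $\tilde f:\tilde S\to B$ descends to
$$0\to\mathcal O(K_S+L)\to\Omega^1_S(K_S)\to I_Z(K_S+\omega)\to0.\tag{6.2}$$
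Here $Z$ is the image of the critical scheme of $\tilde f$. It consists of the node of the reducible fibre and a subscheme of $R$ of length two. By Serre duality, $H^i(\Theta_S)$ is equivariantly dual to $H^{2-i}(\Omega^1_S(K_S))$.

### 6.1. Vanishing of $H^1(\Theta_S)^-$

By semipositivity, $H^1(B,\tilde f_*\omega_{\tilde S/B}\otimes K_B^{2})=0$. The Leray spectral sequence therefore embeds $H^1(K_S+L)$ in $H^0(B,K_B^2)$, on which $\sigma$ acts trivially.

Since $\omega$ is nef and big, $H^1(K_S+\omega)=0$. So $H^1(I_Z(K_S+\omega))$ is a quotient of $H^0(\mathcal O_Z(2K_S-L))$. The action on this space is also trivial, because $Z$ is a subscheme of the fixed locus. The claim follows from (6.2).

### 6.2. Vanishing of $H^2(\Theta_S)^+$ for $n=5$

By semicontinuity we may take $a=0$. Then $s^2=\frac{64}9+t^5$ and $dg=5\varphi^2dx-ds$. Consider the anti-invariant rational form
$$\theta=d\log\frac{g+y}{g-y}=\frac{10(\varphi^3-xg)}{\varphi}\,\frac{dx}{y}-\frac{2\,ds}{y}$$
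on $S$. The local models show that $g^2/\varphi^5$ restricts to a nonconstant function on every fibre component. So $\theta$ has no vertical zeros or poles, and its polar divisor is $\Phi_++\Phi_-$.

Nor does $\theta$ vanish along a horizontal curve. Away from $y=0$ and $x=\infty$, its $ds$ coefficient is nonzero. Along $y=0$ it equals $2\,dy/g$. Along $x=\infty$ its restriction to the fibres is nonzero, because $\varphi^3-xg=\frac13x^4+\cdots$.

Let $\eta\in H^0(\Omega_S^1(K_S))^+$. Then $\theta\wedge\eta$ is an anti-invariant section of $2K_S+\Phi_++\Phi_-$. Restricting to the generic fibre and using $\iota$-invariance, we can write
$$\theta\wedge\eta=\frac{c}{\varphi y}\left(\frac{dt\wedge dx}{s}\right)^{2},\qquad c=s\,c_2(t)x^2+c_1(t)x+s\,c_0(t).$$
Regularity along the fibres over finite $t\neq0$ and along $A$ shows that the $c_i$ are polynomials. There are three further conditions.

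- At $t=\infty$, the form $dt\wedge dx/s$ is a unit times $dT\wedge dX$, and $\varphi y$ has order $\tau^{-7}$. Hence $c_2$ is constant, $\deg c_1\le3$ and $\deg c_0\le1$.
- Along the genus 2 component over $t=0$ we have $x=1+t^2/X$. There $(dt\wedge dx)^2$ has order 4 and $\varphi y$ has order 7. Hence $c(1,t)=O(t^3)$ and $\partial_xc(1,0)=0$.
- At a point of $A$ with $x=-3$ we have $\varphi=8$, $g=-512/3$ and $y\ne0$. So $(t,x)$ are local coordinates, and $\varphi^3-xg$ vanishes at this point. Since $s=\frac83+O(t^5)$, both coefficients of $\theta$ lie in the ideal $(x+3,t^4)$. Hence $c(-3,t)=O(t^4)$.

Let $\bar c$ be obtained from $c$ by replacing $s$ with $\frac83$. It satisfies the same conditions at $t=0$ and has degree at most 3 in $t$. So $\bar c(-3,t)=0$ identically, which forces $\deg c_1\le1$. Then $\bar c(1,t)=0$ identically as well. Thus $\bar c=\frac83c_2(x-1)(x+3)$, and $\partial_x\bar c(1,0)=0$ gives $c=0$.

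Hence $\eta$ is the product of $\theta$ and a rational 2-form. This 2-form is holomorphic, because $\theta$ vanishes along no curve. Since $p_g=0$, we get $\eta=0$.

### 6.3. Vanishing of $H^2(\Theta_S)^+$ for $n=4$

The involution acts by $-1$ on $H^0(F,K_F)$, so $H^0(K_S+L)^+=0$. By (6.2), it suffices to prove that $H^0(I_Z(2\omega+L))^+=0$.

On (4.1), an element of this space has the form
$$\Psi\cdot\left(\frac{dx}{xy}\right)^2\frac{\tau^3d\tau}{w},\qquad \Psi=\sum_{j=-2}^2\Psi_jx^j,$$
where $\Psi$ transforms under $D$ as $g$ does. The $\Psi_j$ are regular on $C$ away from $\tau=0$. In the model at $T=0$, regularity means that $\Psi=O(T^2)$ for fixed $X$. In particular, the $\Psi_j$ are regular at $\tau=0$ too.

In the model at $T=\infty$, the section is a unit times $u^5x^2\Psi\,(dx/Y)^2du$. So the quartic $u^5x^2\Psi$ has holomorphic coefficients. The form $(dx/Y)^2du$ has a double pole along the exceptional curve over $x=0$, so this quartic has weight at least 2 there. The section vanishes at the node on that curve exactly when the monomial $u^0x$ is absent. Together with the symmetry $\iota$, this gives
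$$\Psi_{\pm2}=O(\tau^3),\qquad\Psi_{\pm1}=O(\tau^4),\qquad\Psi_0=O(\tau^5)\qquad(\tau\to\infty).$$

In the basis $1,\alpha,\beta,w$, equivariance gives $\Psi_{-j}=\iota^*\Psi_j$ and
$$\Psi_2\in\mathbb C[T]+\tau w\,\mathbb C[T],\qquad\Psi_1\in\alpha\,\mathbb C[T]+\tau\beta\,\mathbb C[T],\qquad\Psi_0\in w\,\mathbb C[T].$$
The functions $\alpha,\beta,w$ have poles of orders $2,2,4$ at infinity. In each of the two sums, the summands have pole orders of opposite parity, so their leading terms cannot cancel. Hence, for constants $l_i$,
$$\Psi=(l_0+l_1T)(x^2+x^{-2})+(l_2+l_3T)(\alpha x+\beta x^{-1})+l_4\tau(\beta x-\alpha x^{-1})+l_5w .$$

Near $T=0$, modulo $T^2$, this equals
$$(l_0+l_1T)(2+4TX^2)+(l_2+l_3T)(2+TX^2)+2l_4TX+2l_5 .$$
It must vanish modulo $T^2$, so $l_2=-4l_0$, $l_3=-l_1$, $l_4=0$ and $l_5=3l_0$. Thus
$$\Psi=l_0g+l_1Th,\qquad h=x^2+x^{-2}-\alpha x-\beta x^{-1}.$$

It remains to impose vanishing at the two nodes over the roots of (4.4). Lift each to a double root of $g_+$. There $g=-6T^2$, so the condition is
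$$l_1h=6l_0T.$$
Let $b\to0$. The two values of $T$ tend to $\pm\sqrt{-8/9}$. By (4.3), $p^2\to\frac49$, and so $m\to0$. After applying the central element of $D$ if necessary, $\alpha,\beta\to\frac13$. Then
$$g_+\to(x+x^{-1}+2)\left(x+x^{-1}-\tfrac{10}3\right).$$
So the double root tends to $x=-1$, and $h\to\frac83$ at both nodes. The two linear conditions on $(l_0,l_1)$ are therefore independent for small $b\ne0$, and hence for general $b$. Thus $\Psi=0$.

This proves (6.1) and completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

Suppose that the bicanonical map is not birational. By [MP2], $S$ has a genus 3 fibration with five double fibres. There is no further multiple fibre, since Arakelov's inequality would then give $K_S^2\ge8$. The sequence (2.1) gives the required surjection.

For the converse we use a theorem of Catanese [Ca]; see also [De, Theorem 2]. Suppose that the fundamental group of a compact Kähler manifold surjects, with finitely generated kernel, onto the group of a compact hyperbolic orbifold curve. Then the manifold fibres over a curve, and the multiple fibres define an orbifold of the same type.

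So $S$ has a fibration $f:S\to\mathbb P^1$ whose multiple fibres are exactly five double fibres. Define $B$, $G$, $L$ and the étale cover $\tilde S\to S$ of degree 16 as before.

**Step 1: the fibres have genus 3.** The number $K_SG=g(F)-1$ is positive, and it is even because $G^2=0$. Since $K_S-L$ is nef,
$$0\le(K_S-L)^2=7-2(g(F)-1).$$
Hence $g(F)=3$.

**Step 2: the fibres are hyperelliptic.** We use the multiplication map of the relative canonical algebra, as in the work of Horikawa and Reid on genus 3 fibrations. The bundles $V_j=\tilde f_*\omega_{\tilde S/B}^{\,j}$, for $j=1,2$, have ranks 3 and 6. Their degrees are
$$\deg V_1=16-8=8,\qquad \deg V_2=K_{\tilde S/B}^2+\deg V_1=56 .$$
If $F$ were not hyperelliptic, the map $\operatorname{Sym}^2V_1\to V_2$ would be generically an isomorphism. Its determinant would have $56-32=24$ zeros.

The cover $B\to\mathbb P^1$ has 40 ramification points. The fibre of $\tilde f$ over each of them is a connected étale double cover of a half-fibre $G$. The invariant subspaces of the fibres of $V_1$ and $V_2$ are $H^0(\omega_G)$ and $H^0(\omega_G^2)$, of dimensions 2 and 3. The invariant subspace of the fibre of $\operatorname{Sym}^2V_1$ thus has dimension $3+1=4>3$. So the determinant vanishes at all 40 points, a contradiction.

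**Step 3: the hyperelliptic involution $\sigma$ is bicanonical.** Let $W$ be the minimal resolution of $S/\sigma$. It is ruled over $\mathbb P^1$. Since $b_2(S)=3$, every fibre of $f$ has at most two components. We claim that each double fibre contains at least two isolated fixed points of $\sigma$.

Otherwise, the corresponding fibre of $W$ has at most one exceptional curve of the resolution, and at most three components in all. Some component of the double fibre meets the horizontal fixed curve. It is not pointwise fixed, because the fixed locus is smooth. Its image therefore has even multiplicity in the fibre of $W$.

The only fibre of a ruling with at most three components, one of them multiple, is the chain with self-intersections $(-2,-1,-2)$ and multiplicities $(1,2,1)$. One end of this chain is not exceptional. Its multiplicity is odd, so it is the image of a pointwise fixed curve. That curve is smooth and rational with self-intersection $-1$, which contradicts the minimality of $S$. This proves the claim.

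Thus $\sigma$ has at least 10 isolated fixed points. By (1.1) it has exactly 11, and the bicanonical map factors through $\sigma$. ∎

## References

[AS] M. F. Atiyah, I. M. Singer, *The index of elliptic operators III*, Ann. of Math. 87 (1968), 546–604.

[BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

[BC] I. Bauer, F. Catanese, *Inoue type manifolds and Inoue surfaces: a connected component of the moduli space of surfaces with $K^2=7$, $p_g=0$*, arXiv:1205.7042.

[CaS] A. Calabri, E. Stagnaro, *Surfaces of general type with vanishing geometric genus from double planes*, Le Matematiche 72 (2017), no. 2, 37–68.

[Ca] F. Catanese, *Fibred Kähler and quasi-projective groups*, arXiv:math/0307065; and *Differentiable and deformation type of algebraic surfaces, real and symplectic structures*, arXiv:0705.1522.

[CCSZ] X. Chen, Y. Chen, Y. Shin, H. Zhang, *Smooth minimal surfaces of general type with $p_g=0$, $K^2=7$ and involutions, II: Exclusion of two cases*, arXiv:2612.22088.

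[Ch1] Y. Chen, *A new family of surfaces of general type with $K^2=7$ and $p_g=0$*, arXiv:1210.4633.

[Ch2] Y. Chen, *Notes on automorphisms of surfaces of general type with $p_g=0$ and $K^2=7$*, arXiv:1408.2254.

[CS1] Y. Chen, Y. Shin, *A characterization of Inoue surfaces with $p_g=0$ and $K^2=7$*, arXiv:1708.08061.

[CS2] Y. Chen, Y. Shin, *A two-dimensional family of surfaces of general type with $p_g=0$ and $K^2=7$*, arXiv:1912.10387.

[CSZ] Y. Chen, Y. Shin, H. Zhang, *Smooth minimal surfaces of general type with $p_g=0$, $K^2=7$ and involutions*, arXiv:2507.01405.

[De] T. Delzant, *A finiteness property on monodromies of holomorphic families*, arXiv:1402.4384.

[In] M. Inoue, *Some new surfaces of general type*, Tokyo J. Math. 17 (1994), 295–319.

[MP1] M. Mendes Lopes, R. Pardini, *The bicanonical map of surfaces with $p_g=0$ and $K^2\ge7$*, Bull. London Math. Soc. 33 (2001), 265–274.

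[MP2] M. Mendes Lopes, R. Pardini, *The bicanonical map of surfaces with $p_g=0$ and $K^2\ge7$, II*, arXiv:math/0111160.

[Pa] R. Pardini, *The classification of double planes of general type with $K^2=8$ and $p_g=0$*, J. Algebra 259 (2003), 95–118.
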